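\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\R{\mathbf{R}}
\def\O{\mathcal{O}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathbb{G}}
\def\U{\mathbb{U}}
\def\g{\mathfrak{g}}
\def\sol{\blacksquare}
\def\iHom{\underline{\mathrm{Hom}}}
\def\BB{\mathrm{Bar}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Solid analytic representations and the bar complex]{Solid analytic representations and distribution algebras: a short proof via the bar complex}
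\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rodrigues Jacinto and Rodr\'iguez Camargo that the derived analytic solid representations of a compact $p$-adic Lie group are the modules over its distribution algebra. A geometric series on the bar complex replaces the Lazard--Serre resolution and its extension by Kohlhaase. As an application, we recover the comparison theorems between continuous, analytic and Lie algebra cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{RR22}, Rodrigues Jacinto and Rodr\'iguez Camargo rebuilt the theory of analytic representations of compact $p$-adic Lie groups on the solid modules of Clausen and Scholze. Their main theorem says that a complex of solid representations is analytic, for a given open radius, exactly when it is a module over the corresponding distribution algebra. The purpose of this article is to give an elementary proof of that theorem, for all radii and for unbounded complexes.

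Apart from the foundations of solid modules, the proof uses Mahler's theorem and the Koszul complex of a polynomial ring. We take from \cite{RR22} the definitions needed to state the theorem, and we prove all the intermediate results.

\subsection{Background}

Let $K$ be a finite extension of $\Q_p$, let $G$ be a compact $p$-adic Lie group of dimension $d$, and let $\Lambda=K_\sol[G]$ be its Iwasawa algebra. A suitable chart defines, for each rational $h\geq0$, an affinoid group $\G^{(h)}$ obtained by thickening $G$ by polydiscs of radius $p^{-h}$. Let $\D^{(h)}$ be the dual of its algebra of functions. The Stein group $\G^{(h^+)}=\bigcup_{h'>h}\G^{(h')}$ has distribution algebra $\D^{(h^+)}=\varinjlim_{h'>h}\D^{(h')}$. The difficulty of the theorem lies in the identity
\begin{equation}\label{eq:idem}
\D^{(h^+)}\otimes^L_{\Lambda}\D^{(h^+)}=\D^{(h^+)}.
\end{equation}

The proof of \eqref{eq:idem} in \cite[\S5.3]{RR22} starts from the Lazard--Serre resolution \cite[V.2.1--V.2.2]{Laz}. This is a finite free resolution of the trivial module of a uniform group, lifted together with a contracting homotopy from the graded ring of the Iwasawa algebra. A theorem of Kohlhaase \cite[Theorem 4.4]{Koh} extends the resolution to the completions introduced by Schneider and Teitelbaum \cite[\S4]{ST}. A twist by the antipode turns it into a resolution of the completion itself, and Amice's theorem relates these completions to $\D^{(h^+)}$.

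The theory has since been extended to non-compact groups \cite{RR23} and to coefficients of mixed characteristic \cite{Por,Hau}. The proof of idempotency in \cite[\S6]{Por} again goes through the complexes of Lazard--Serre and Kohlhaase. One could replace Kohlhaase's theorem by the flatness results of \cite[\S4]{ST}, which rest on the theory of noetherian filtered rings. All the proofs of \eqref{eq:idem} known to us begin by resolving the trivial module by finitely generated ones. The proof below needs no such resolution, no noetherianity or flatness, no antipode, and not Amice's theorem.

\subsection{Statement of the main results}

\subsubsection{Representation theory}
For $C\in D(\Lambda)$, let $C^{R\G^{(h)}-an}$ and $C^{R\G^{(h^+)}-an}$ be its derived analytic vectors (Definition \ref{def:an}). The following is \cite[Theorem 4.36]{RR22}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
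The derived $\G^{(h)}$-analytic and $\G^{(h^+)}$-analytic vectors of $C\in D(\Lambda)$ are $R\iHom_\Lambda(\D^{(h)},C)$ and $R\iHom_\Lambda(\D^{(h^+)},C)$. A solid $\Lambda$-module is $\G^{(h^+)}$-analytic if and only if it is a $\D^{(h^+)}$-module. A complex is derived $\G^{(h^+)}$-analytic if and only if it comes from $D(\D^{(h^+)})$, if and only if all its cohomology modules are $\G^{(h^+)}$-analytic.
\end{theorem}

\subsubsection{The bar complex}
Let us explain the proof of \eqref{eq:idem}. After passing to an open subgroup, the Iwasawa algebra is a ring $A_1$ of bounded power series in $d$ non-commuting variables, and the distribution algebra is a union of rings $A_r$ of power series bounded at a radius $r<1$. The bar complexes computing $A_r\otimes^L_{A_1}A_r$ and $A_r\otimes^L_{A_r}A_r=A_r$ differ only by a growth condition on their middle factors. We show that the quotient of the second by the first is acyclic.

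For commuting variables and trivial coefficients, the part of the bar complex of polynomial degree $>d$ has a contracting homotopy $s$. As $s$ is integral and preserves the degree, it respects all our growth conditions. We apply this same $s$, without correcting it, to the actual differential $\partial$, and find
\[
\partial s+s\partial=1+E-\pi .
\]
Here $\pi$ is the truncation to degree $\leq d$, and $1+E$ is inverted by a geometric series. Polynomials satisfy every growth condition, so $\pi$ vanishes on the quotient. The quotient therefore has a null-homotopic automorphism, and we are done.

Several ingredients are borrowed. The rings $A_r$ and the estimate of Lemma \ref{lem:comm} come from \cite[III.2]{Laz} and \cite[\S4]{ST}. Lazard already compared continuous and analytic cochains by filtered homotopies of the standard complex, which he obtained from his finite resolution \cite[V.2.3.10]{Laz}; see also \cite[\S3]{CK}. Inverting the error of an approximate homotopy is the mechanism of the homological perturbation lemma \cite{Cra}, and $s$ plays the role of a parametrix of an elliptic complex. The closest $p$-adic precedent that we know is the work of Kedlaya \cite{Ked} and Carter--Kedlaya \cite[Theorem 4.1]{CK}. They use a different approximate homotopy, together with Lazard's comparison, to prove vanishing and finiteness theorems. Finally, the deduction of Theorem \ref{thm:intro} from \eqref{eq:idem} follows \cite{RR22}, phrased in terms of homological epimorphisms \cite{Tay,GL}. Our contribution is the direct proof of \eqref{eq:idem}.

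\subsubsection{Comparison theorems in cohomology}
The same homotopy shows that the trivial representation has finite projective dimension. We can therefore also recover the two comparison theorems \cite[Theorems 5.3 and 5.5]{RR22} without the Lazard--Serre resolution. Put $\g=\operatorname{Lie}G\otimes_{\Q_p}K$ and $C^{Rla}=\hocolim_{h\to\infty}C^{R\G^{(h^+)}-an}$.

\begin{theorem}[Theorem \ref{thm:coh}]
For $C\in D(\Lambda)$ one has $R\iHom_\Lambda(K,C^{Rla})\cong R\iHom_\Lambda(K,C)$. If $C$ is derived $\G^{(h^+)}$-analytic, then
\[
R\iHom_\Lambda(K,C)\cong R\iHom_{\D^{(h^+)}}(K,C)\cong R\iHom_{U(\g)}(K,C)^G.
\]
\end{theorem}

\subsection{Organisation of the paper}
Section \ref{sec:solid} collects what we need about solid vector spaces. In Section \ref{sec:rep} we describe the distribution algebras in coordinates and reduce Theorem \ref{thm:intro} to Proposition \ref{prop:key}. That proposition is proved in \S\ref{ss:key}, which completes the proof of the main theorem. The rest of Section \ref{sec:coh} contains applications: the comparison theorems in \S\ref{ss:comp}, and in \S\ref{ss:stein} the main theorem for an arbitrary Stein group neighbourhood, as it is phrased in the introduction of \cite{RR22}.

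\section{Recollections on solid vector spaces}\label{sec:solid}

\subsection{Smith spaces}\label{ss:smith}

We normalise $|p|=p^{-1}$. All modules are solid, $\otimes$ is the solid tensor product over $K$, $V^\vee=\iHom_K(V,K)$, and $D(A)$ is the derived category of solid modules over a solid $K$-algebra $A$. A \emph{Smith space} is a solid vector space of the form $(\prod_J\O_K)[1/p]$. We use the following foundational facts \cite[Lectures II, V--VII]{CS}.
\begin{itemize}
\item Solid $K$-vector spaces form an abelian category in which products and filtered colimits are exact. Smith spaces are compact and projective. The generators $K_\sol[S]=(\varprojlim_i\O_K[S_i])[1/p]$, for $S=\varprojlim_iS_i$ profinite, are Smith spaces.
\item One has $(\prod_I\O_K)[1/p]\otimes^L(\prod_J\O_K)[1/p]=(\prod_{I\times J}\O_K)[1/p]$.
\item The $\O_K$-modules $\prod_J\O_K$ and $\widehat{\bigoplus}_J\O_K$ are dual to each other, and likewise after inverting $p$.
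\end{itemize}
By the first two, $\iHom_K(P,-)$ is exact and commutes with colimits when $P$ is a Smith space.

Let $A=K\oplus I$ be an augmented algebra, $M$ a right module and $N$ a left module, with $I$, $M$ and $N$ Smith spaces. Then $M\otimes^L_AN$ is computed by the reduced bar complex, which has terms $M\otimes I^{\otimes k}\otimes N$ for $k\geq0$ and differential
\begin{equation}\label{eq:bar}
\partial(x_0\otimes\cdots\otimes x_{k+1})=\sum_{i=0}^k(-1)^i\,x_0\otimes\cdots\otimes x_ix_{i+1}\otimes\cdots\otimes x_{k+1}\qquad(k\geq1).
\end{equation}
Indeed, for $M=A$ the terms are projective $A$-modules, and the usual contracting homotopy shows that they resolve $N$.

\subsection{Weighted spaces}

Let $J$ be a countable set and $w:J\to\R_{>0}$ a function. The \emph{weighted space} $V(w)$ consists of the formal sums $x=\sum_{j\in J}a_je_j$, with $a_j\in K$, such that
\[
\|x\|:=\sup_j|a_j|\,w(j)<\infty .
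\]
Each ball $\{\|x\|\leq c\}$ is a product of fractional ideals, and we give it the product topology. This makes $V(w)$ a Smith space. The morphisms between weighted spaces are the linear maps which send the unit ball continuously into some ball. Moreover, $V(w)\otimes V(w')$ is the weighted space with basis $e_j\otimes e_{j'}$ and weights $w(j)w'(j')$. To see this, rescale the bases so that all weights lie in $[1,p]$.

Every $x$ is the limit of its finite partial sums, and balls are closed. Hence a morphism $f$ is determined by its values on the basis, and its operator norm is $\|f\|=\sup_j\|f(e_j)\|/w(j)$.

\begin{lemma}\label{lem:neumann}
Let $w\geq w'$, so that $V(w)\subset V(w')$. Let $E$ be an endomorphism of $V(w')$ of norm $<1$ which restricts to an endomorphism of $V(w)$ of norm $\leq1$. Then $1+E$ is an automorphism of $V(w)$.
\end{lemma}

\begin{proof}
The series $\sum_{m\geq0}(-E)^m$ converges uniformly on the unit ball of $V(w')$, so it defines a morphism inverse to $1+E$ on $V(w')$. The unit ball of $V(w)$ is a closed subspace of that of $V(w')$. It is preserved by the partial sums of the series, and therefore by the sum.
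\end{proof}

\subsection{Analytic rings attached to polydiscs}

Let $B$ be the $K$-algebra of functions on a finite disjoint union of closed polydiscs with radii in $p^{\Q}$, and let $B_\sol=(B,B^\circ)_\sol$ be the analytic ring of \cite[\S3]{And}. Since $B^\circ/p$ is a finitely generated ring, its free modules are $B_\sol[S]=(\varprojlim_iB^\circ[S_i])[1/p]$. The next lemma is a form of \cite[Corollary 2.19]{RR22}.

\begin{lemma}\label{lem:base}
For $C\in D(K_\sol)$ there is a natural isomorphism $B_\sol\otimes^L_{K_\sol}C\cong R\iHom_K(B^\vee,C)$.
\end{lemma}

\begin{proof}
Write $B^\circ=\widehat\bigoplus_J\O_K$, so that $B^\vee=(\prod_J\O_K)[1/p]$. The functor $F=\iHom_K(B^\vee,-)$ takes values in $B$-modules, is exact, and commutes with colimits. The unit of $B$ gives a natural map $V\to F(V)$. We have
\[
F(K_\sol[S])=\iHom_{\O_K}\Big(\prod_J\O_K,\ \varprojlim_i\O_K[S_i]\Big)[1/p]=\big(\varprojlim_iB^\circ[S_i]\big)[1/p]=B_\sol[S].
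\]
As $B_\sol$-modules are stable under colimits, every $F(V)$ is a $B_\sol$-module. We obtain a natural map $B_\sol\otimes_{K_\sol}V\to F(V)$. It is an isomorphism on the generators $K_\sol[S]$, hence for all $V$. Both functors are thus exact, and the derived statement follows.
\end{proof}

\section{Representation theory}\label{sec:rep}

\subsection{Function spaces and distribution algebras}

\subsubsection{Rigid analytic neighbourhoods}
We work in the setting of \cite[\S4.1]{RR22}. One fixes an open normal uniform pro-$p$ subgroup $G_0\subset G$, with a $p$-valuation $\omega$ and an ordered basis $g_1,\dots,g_d$ whose elements have the same integral valuation $\omega_0\geq2$. Thus $\phi(x)=g_1^{x_1}\cdots g_d^{x_d}$ is a homeomorphism $\Z_p^d\to G_0$, and
\begin{equation}\label{eq:val}
\omega(\phi(x))=\omega_0+\min_iv_p(x_i),\qquad \omega(g^{-1}g'^{-1}gg')\geq\omega(g)+\omega(g').
\end{equation}
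The chart is chosen so that, for rational $h\geq0$, the group law extends to the polydisc $\G_h=\{|x_i|\leq p^{-h}\}$ and makes it an affinoid group normalised by $G$. The group $\G^{(h)}=G\G_h$ is a finite disjoint union of translates of $\G_h$. We write $C(\G^{(h)},K)=\O(\G^{(h)})\otimes_{\Q_p}K$, and we consider the convolution algebras
\[
\Lambda=K_\sol[G],\qquad \D^{(h)}=C(\G^{(h)},K)^\vee,\qquad \D^{(h^+)}=\varinjlim_{h'>h}\D^{(h')}.
\]

Fix $h$, and put $n=\lfloor h\rfloor+1$ and $H=\phi(p^n\Z_p^d)$. For $h<h'<n$ we have $G\cap\G_{h'}=H$, so $\G^{(h')}$ is the disjoint union of the $g\G_{h'}$ for $g\in G/H$. Setting $\D_H=\varinjlim_{h'>h}C(\G_{h'},K)^\vee$, we get
\begin{equation}\label{eq:induced}
\D^{(h^+)}=\bigoplus_{g\in G/H}g\,\D_H=\Lambda\otimes^L_{K_\sol[H]}\D_H .
\end{equation}

Let $\gamma_i=g_i^{p^n}$. In the coordinates $y=p^{-n}x$, the elements of $H$ are the products $\gamma^y=\gamma_1^{y_1}\cdots\gamma_d^{y_d}$ with $y\in\Z_p^d$. By \eqref{eq:val}, the commutator of $\gamma_i$ and $\gamma_j$ has valuation at least $2(\omega_0+n)$, so its $y$-coordinates are divisible by $p^{\omega_0+n}$. In particular
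\begin{equation}\label{eq:commutator}
\gamma_i^{-1}\gamma_j^{-1}\gamma_i\gamma_j\in\{\gamma^y:\ y\in p^2\Z_p^d\}.
\end{equation}

\subsubsection{Completions of the Iwasawa algebra}
Put $b_i=\gamma_i-1$. For $\alpha\in\N^d$ put $b^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$ and $|\alpha|=\sum_i\alpha_i$. We have $\gamma^y=\sum_\alpha\binom{y}{\alpha}b^\alpha$. By Mahler's theorem the functions $\binom y\alpha$ form an orthonormal basis of the continuous functions on $H$. Hence the $b^\alpha$ are the dual basis, and $\Z_p[[H]]=\prod_\alpha\Z_p\,b^\alpha$.

\begin{definition}
For $p^{-2}<r\leq1$, let $A_r$ be the weighted space with basis $(b^\alpha)$ and weights $r^{|\alpha|}$, and let $\|\cdot\|_r$ be its norm. Let $I_r\subset A_r$ be the subspace of series without constant term. Put $\theta(r)=\max(r,\,p^{-2}/r)$.
\end{definition}

Thus $A_1=K_\sol[H]$, and $A_r\subset A_q$ for $q\leq r$. Note that $p^{-1}\leq\theta(r)\leq1$, and that $\theta(r)<1$ if $r<1$.

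\begin{lemma}\label{lem:comm}
For $p^{-2}<r\leq1$ and $\alpha,\beta\in\N^d$ we have
\begin{equation}\label{eq:comm}
\|b^\alpha b^\beta-b^{\alpha+\beta}\|_r\leq\theta(r)\,r^{|\alpha|+|\beta|}.
\end{equation}
The product of $A_1$ extends uniquely to a morphism $A_r\otimes A_r\to A_r$. This morphism has norm $\leq1$ and makes $A_r$ an augmented algebra with augmentation ideal $I_r$.
\end{lemma}

\begin{proof}
The estimate is clear for $r=1$, so let $r<1$ and $\theta=\theta(r)$. For $0<\lambda\leq1$, let $F(\lambda)\subset\Z_p[[H]]$ be the closed additive subgroup generated by the words $a\,b_{i_1}\cdots b_{i_m}$, in any order, with $a\in\Z_p$ and $|a|r^m\leq\lambda$. Then $F(1)=\Z_p[[H]]$ and $F(\lambda)F(\lambda')\subset F(\lambda\lambda')$, so these are two-sided ideals. They tend to $0$ with $\lambda$, because $H$ is pro-$p$ and so the ideal $(p,b_1,\dots,b_d)$ is topologically nilpotent.

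For $t\in p^2\Z_p$ we have $|t|\leq p^{-2}\leq\theta r$ and $|\binom t2|\leq p^{-1}\leq\theta$. Also $r^k\leq\theta r^2$ for $k\geq3$. Hence $\gamma_i^t-1=\sum_{k\geq1}\binom tkb_i^k$ lies in $F(\theta r^2)$. By \eqref{eq:commutator} the $\gamma_i$, and so the $b_i$, commute modulo $F(\theta r^2)$. Reordering a word among the generators of $F(\lambda)$ therefore changes it by an element of $F(\theta\lambda)$. This gives
\[
b^\alpha b^\beta-b^{\alpha+\beta}\in F(\theta r^{|\alpha|+|\beta|})\qquad\text{and}\qquad F(\lambda)\subset L(\lambda)+F(\theta\lambda),
\]
where $L(\lambda)$ is the compact group $\{x\in\Z_p[[H]]:\|x\|_r\leq\lambda\}$. Iterating the inclusion yields $F(\lambda)\subset L(\lambda)+F(\theta^m\lambda)$ for all $m$. Thus $F(\lambda)\subset L(\lambda)$, which proves \eqref{eq:comm}.

Now let $r\leq 1$, write $b^\alpha b^\beta=\sum_\delta c_{\alpha\beta}^\delta b^\delta$, and choose $q$ with $p^{-2}<q<r$. By \eqref{eq:comm} for $q$ we have $|c^\delta_{\alpha\beta}|\leq q^{|\alpha|+|\beta|-|\delta|}$. So, for each $\delta$, the series $\sum_{\alpha,\beta}a_{\alpha\beta}c_{\alpha\beta}^\delta$ converges uniformly on the unit ball $\{|a_{\alpha\beta}|\leq r^{-|\alpha|-|\beta|}\}$ of $A_r\otimes A_r$. By \eqref{eq:comm} for $r$, its sum has absolute value at most $r^{-|\delta|}$. This defines the product. Its uniqueness and the axioms of an augmented algebra are checked on basis vectors, where they hold in $A_1$.
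\end{proof}

\begin{lemma}\label{lem:newton}
Let $\sigma=p^{-1/(p-1)}$ and $r_0=\sigma p^{h-n}$. Then $p^{-2}\leq r_0<1$, and $\D_H=\varinjlim_{r>r_0}A_r$ as algebras under $A_1$.
\end{lemma}

\begin{proof}
The bounds on $r_0$ hold because $0<n-h\leq1$. For $h<h'<n$, the group $\G_{h'}$ is the polydisc $\{|y_i|\leq\rho\}$ of radius $\rho=p^{n-h'}>1$. The polynomial $\alpha!\binom y\alpha$ equals $y^\alpha$ plus terms of lower degree with integer coefficients, and these have Gauss norm at most $\rho^{|\alpha|-1}$. So the $\alpha!\binom y\alpha$ form an orthogonal basis of $C(\G_{h'},K)$, with norms $\rho^{|\alpha|}$. Hence $C(\G_{h'},K)^\vee$ is the weighted space with basis $(b^\alpha)$ and weights $p^{-v_p(\alpha!)}\rho^{-|\alpha|}$. Since $0\leq|\alpha|/(p-1)-v_p(\alpha!)=O(\log|\alpha|)$, we obtain
\[
A_r\subset C(\G_{h'},K)^\vee\subset A_{\sigma/\rho}\qquad\text{for }\sigma/\rho<r\leq1 .
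\]
These inclusions are multiplicative on basis vectors, hence multiplicative. Finally, $\sigma/\rho$ decreases to $r_0$ as $h'$ decreases to $h$.
\end{proof}

The following proposition will be proved in \S\ref{ss:key}, from Lemmas \ref{lem:neumann} and \ref{lem:comm}.

\begin{proposition}\label{prop:key}
For $p^{-2}<r\leq1$, the multiplication map $A_r\otimes^L_{A_1}A_r\to A_r$ is an isomorphism.
\end{proposition}

\begin{corollary}\label{cor:idem}
Multiplication induces isomorphisms
\[
\D_H\otimes^L_{A_1}\D_H\cong\D_H\qquad\text{and}\qquad\D^{(h^+)}\otimes^L_\Lambda\D^{(h^+)}\cong\D^{(h^+)}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:newton}, the first map is a filtered colimit of those of Proposition \ref{prop:key}. Then \eqref{eq:induced} gives
\[
\D^{(h^+)}\otimes^L_\Lambda\D^{(h^+)}=\D^{(h^+)}\otimes^L_{A_1}\D_H=\Lambda\otimes^L_{A_1}\D_H\otimes^L_{A_1}\D_H=\D^{(h^+)}.\qedhere
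\]
\end{proof}

\subsection{Analytic representations}

For $C\in D(\Lambda)$, the complex $C(\G^{(h)},K)_\sol\otimes^L_{K_\sol}C$ of analytic functions with values in $C$ carries two commuting actions of $G$. They are $(g\star_{1,3}f)(x)=g\,f(g^{-1}x)$ and $(g\star_2f)(x)=f(xg)$.

\begin{definition}[{\cite[Definitions 4.29 and 4.32]{RR22}}]\label{def:an}
The derived analytic vectors of $C$ are
\begin{align*}
C^{R\G^{(h)}-an}&=R\iHom_\Lambda\big(K,(C(\G^{(h)},K)_\sol\otimes^L_{K_\sol}C)_{\star_{1,3}}\big),\\
C^{R\G^{(h^+)}-an}&=R\varprojlim_{h'>h}C^{R\G^{(h')}-an},
\end{align*}
with $G$ acting by $\star_2$. Evaluation at $1$ maps both to $C$. One calls $C$ \emph{derived $\G^{(h^+)}$-analytic} if $C^{R\G^{(h^+)}-an}\to C$ is an isomorphism. For a $\Lambda$-module $V$, the same formulas without derived functors define $V^{\G^{(h^+)}-an}=H^0(V^{R\G^{(h^+)}-an})$. One calls $V$ \emph{$\G^{(h^+)}$-analytic} if $V^{\G^{(h^+)}-an}\to V$ is an isomorphism.
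\end{definition}

\begin{theorem}\label{thm:main}
Let $h\geq0$ be rational, $W\in D(K_\sol)$ and $C\in D(\Lambda)$.
\begin{enumerate}
\item There are natural isomorphisms in $D(\Lambda)$
\begin{align*}
R\iHom_\Lambda(\D^{(h)}\otimes^LW,C)&\cong R\iHom_K(W,C^{R\G^{(h)}-an}),\\
R\iHom_\Lambda(\D^{(h^+)}\otimes^LW,C)&\cong R\iHom_K(W,C^{R\G^{(h^+)}-an}),
\end{align*}
where $G$ acts on the left hand sides through right multiplication on the distributions.
\item Restriction of scalars is an equivalence from the category of $\D^{(h^+)}$-modules to the full subcategory of $\G^{(h^+)}$-analytic $\Lambda$-modules.
\item The functor $D(\D^{(h^+)})\to D(\Lambda)$ is fully faithful, and the following are equivalent: \textup{(a)} $C$ is derived $\G^{(h^+)}$-analytic; \textup{(b)} $C$ is in the essential image of this functor; \textup{(c)} $H^i(C)$ is $\G^{(h^+)}$-analytic for all $i\in\Z$.
\end{enumerate}
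\end{theorem}

\begin{proof}
(1) Lemma \ref{lem:base} identifies $C(\G^{(h)},K)_\sol\otimes^L_{K_\sol}C$ with $R\iHom_K(\D^{(h)},C)$. This identification respects left and right translations and evaluation at $1$, since it is natural and does so on the generators $K_\sol[S]$. Thus $\star_{1,3}$ becomes the usual action on the $\iHom$ between two left $G$-modules, and $\star_2$ comes from right multiplication on $\D^{(h)}$. The tensor--Hom adjunction for representations of $G$ gives
\[
C^{R\G^{(h)}-an}=R\iHom_\Lambda\big(K,R\iHom_K(\D^{(h)},C)\big)=R\iHom_\Lambda(\D^{(h)},C).
\]
Taking the limit over $h'>h$, we get $C^{R\G^{(h^+)}-an}=R\iHom_\Lambda(\D^{(h^+)},C)$. Applying $R\iHom_K(W,-)$ to these two identities proves (1).

(2) Write $\D=\D^{(h^+)}$. Restriction of scalars along $\Lambda\to\D$ has left adjoint $\D\otimes_\Lambda-$ and right adjoint $\iHom_\Lambda(\D,-)$. For a $\D$-module $M$, Corollary \ref{cor:idem} gives $\D\otimes_\Lambda M=(\D\otimes_\Lambda\D)\otimes_\D M=M$. So restriction is fully faithful, and its essential image consists of the $V$ for which the counit $\iHom_\Lambda(\D,V)\to V$ is an isomorphism. The counit is evaluation at $1$, so by (1) these are the $\G^{(h^+)}$-analytic modules.

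(3) The same argument with derived functors proves full faithfulness and the equivalence of (a) and (b). By (2), (b) implies (c). Conversely, restriction is fully faithful, exact, and commutes with direct sums and products. Its essential image is therefore stable under shifts, cones, direct sums and products. If (c) holds, this image contains each $H^i(C)$ by (2), hence each bounded truncation of $C$. It then contains $\tau^{\geq-m}C=\hocolim_k\tau^{\leq k}\tau^{\geq-m}C$. Finally it contains $C$, which equals $R\varprojlim_m\tau^{\geq-m}C$ because products are exact.
\end{proof}

\section{Cohomology}\label{sec:coh}

\subsection{The key lemma}\label{ss:key}

Let $\mathfrak a=(X_1,\dots,X_d)$ be the augmentation ideal of the commutative ring $\Z[X]=\Z[X_1,\dots,X_d]$. Consider its reduced bar complex with trivial coefficients, which has terms $\mathfrak a^{\otimes_\Z k}$ for $k\geq 0$ and differential
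\[
\partial_0(x_1\otimes\cdots\otimes x_k)=\sum_{i=1}^{k-1}(-1)^i\,x_1\otimes\cdots\otimes x_ix_{i+1}\otimes\cdots\otimes x_k .
\]
This complex is graded by the total polynomial degree. By the Koszul resolution, its $k$-th homology is $\mathrm{Tor}_k^{\Z[X]}(\Z,\Z)=\bigwedge^k\Z^d$, placed in polynomial degree $k$. So for $m>d$ the part of polynomial degree $m$ is a bounded acyclic complex of finite free abelian groups, and we may choose a contracting homotopy for it. Let $s$ be the sum of these homotopies, extended by zero in polynomial degrees $\leq d$. Let $\pi$ be the projection onto polynomial degrees $\leq d$. Then
\begin{equation}\label{eq:koszul}
\partial_0s+s\partial_0=1-\pi .
\end{equation}

For $p^{-2}<q\leq r\leq1$, let $\BB(q,r)$ be the bar complex computing $A_q\otimes^L_{A_r}A_q$. Its terms are the weighted spaces
\[
\BB(q,r)_k=A_q\otimes I_r^{\otimes k}\otimes A_q ,
\]
and its differential $\partial$ is given by \eqref{eq:bar}. Identifying $X^\alpha$ with $b^\alpha$, we let $\partial_0$, $s$ and $\pi$ act on the middle factors $I_r^{\otimes k}$, and as the identity on the two outer factors. These operators preserve the polynomial degree and are given in each degree by a finite integer matrix. Basis vectors of $I_r^{\otimes k}$ of polynomial degree $m$ have weight $r^m$, whatever $k$ is. Hence $\partial_0$, $s$ and $\pi$ are morphisms of norm $\leq1$, and \eqref{eq:koszul} holds on $\BB(q,r)$. We put
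\[
E=(\partial-\partial_0)s+s(\partial-\partial_0).
\]
All these operators are compatible with the inclusions $\BB(q,r)\subset\BB(q',r')$ for $q'\leq q$ and $r'\leq r$.

\begin{lemma}\label{lem:key}
For $p^{-2}<q\leq r\leq1$ we have $\partial s+s\partial=1+E-\pi$ on $\BB(q,r)$, and $1+E$ is an automorphism of each term of this complex.
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:koszul}. We estimate $\partial-\partial_0$ term by term in \eqref{eq:bar}. For $0<i<k$, the $i$-th term applies $b^\alpha\otimes b^\beta\mapsto b^\alpha b^\beta-b^{\alpha+\beta}$ to two adjacent factors $I_r$. It has norm at most $\theta(r)$ by Lemma \ref{lem:comm}. The term $i=0$ applies the product $A_q\otimes I_r\to A_q$. It has norm at most $q/r$, since for $\beta\neq0$
\[
\|b^\alpha b^\beta\|_q\leq q^{|\alpha|+|\beta|}\leq(q/r)\,q^{|\alpha|}r^{|\beta|}.
\]
The term $i=k$ is symmetric. Therefore
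\[
\|E\|\leq\max(\theta(r),\,q/r)\leq1\qquad\text{on }\BB(q,r).
\]
Now choose $q'$ and $r'$ with $p^{-2}<q'<r'<q$. The same estimate gives $\|E\|<1$ on $\BB(q',r')$. We conclude by applying Lemma \ref{lem:neumann} to $\BB(q,r)_k\subset\BB(q',r')_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The map $A_r\otimes^L_{A_1}A_r\to A_r\otimes^L_{A_r}A_r=A_r$ is represented by the inclusion $\BB(r,1)\subset\BB(r,r)$. Let $Q$ be the quotient, taken in complexes of solid vector spaces. The operators $s$, $E$ and $\pi$ act on $Q$. By Lemma \ref{lem:key} for the pairs $(r,1)$ and $(r,r)$, the operator $1+E$ is invertible on $Q$.

The space $I_r^{\otimes k}$ has only finitely many basis vectors of polynomial degree $\leq d$, and they lie in $I_1^{\otimes k}$. So $\pi$ maps $\BB(r,r)$ into $\BB(r,1)$, and $\pi=0$ on $Q$. It follows that $\partial s+s\partial=1+E$ is an automorphism of the complex $Q$ which is homotopic to zero. Hence $Q$ is acyclic.
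\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Comparison results}\label{ss:comp}

\begin{theorem}\label{thm:coh}
Let $C\in D(\Lambda)$.
\begin{enumerate}
\item The map $R\iHom_\Lambda(K,C^{Rla})\to R\iHom_\Lambda(K,C)$ is an isomorphism.
\item If $C$ is derived $\G^{(h^+)}$-analytic, then $R\iHom_{U(\g)}(K,C)\cong R\iHom_{K_\sol[H]}(K,C)$, and
\[
R\iHom_\Lambda(K,C)\cong R\iHom_{\D^{(h^+)}}(K,C)\cong R\iHom_{U(\g)}(K,C)^{G}.
\]
As in \cite[Remark 5.6]{RR22}, the last term denotes the invariants under the finite group $G/H$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first is another consequence of Lemma \ref{lem:key}.

\begin{lemma}\label{lem:compact}
The functor $R\iHom_\Lambda(K,-)$ commutes with direct sums on $D(\Lambda)$.
\end{lemma}

\begin{proof}
As $K$ is a direct summand of $K[G/H]=\Lambda\otimes^L_{A_1}K$, it suffices to treat $R\iHom_{A_1}(K,-)$. The operators $s$, $E$ and $\pi$ on $\BB(1,1)$ are maps of $A_1$-bimodules. They therefore act on the projective resolution $P=\BB(1,1)\otimes_{A_1}K$ of $K$, whose terms are $P_k=A_1\otimes I_1^{\otimes k}$. For $k>d$ we have $\pi=0$ on $P_k$, because the basis vectors of $I_1^{\otimes k}$ have polynomial degree at least $k$. So the chain map $T=\partial s+s\partial$ is invertible in degrees $>d$.

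Let $z:P_{d+1}\to V$ be a cocycle with values in an $A_1$-module. Then $zT^{-1}$ is also a cocycle, so $z=zT^{-1}T=zT^{-1}s\partial$ is a coboundary. Thus $\mathrm{Ext}^{d+1}_{A_1}(K,-)=0$. It follows that $Z=\operatorname{coker}(P_{d+1}\to P_d)$ is projective, and hence a direct summand of $P_d$. Now $Z\to P_{d-1}\to\cdots\to P_0$ is a bounded resolution of $K$ by modules $M$ for which $\iHom_{A_1}(M,-)$ is exact and commutes with direct sums.
\end{proof}

The second is the Poincar\'e lemma, used as in \cite{Tam} and \cite[Proposition 5.12]{RR22}. Let $\U_1\subset\U_2\subset\cdots$ be affinoid groups over $\Q_p$ with Lie algebra $\operatorname{Lie}G$, each a finite disjoint union of closed polydiscs. We call the sequence \emph{strict} if every component of $\U_m$ lies in a polydisc of strictly smaller radii inside a component of $\U_{m+1}$.

\begin{lemma}\label{lem:poincare}
Let $(\U_m)$ be a strict sequence and $\E=\varinjlim_mC(\U_m,K)^\vee$. Then $\E\otimes^L_{U(\g)}K=\varinjlim_mK[\pi_0(\U_m)]$.
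\end{lemma}

\begin{proof}
By the Chevalley--Eilenberg resolution, $\E\otimes^L_{U(\g)}K$ is the colimit of the complexes $L_m=C(\U_m,K)^\vee\otimes\bigwedge^\bullet\g$. The complex $L_m$ is dual to the de Rham complex of $\U_m$, written in a left invariant frame. The locally constant functions give a map $L_m\to K[\pi_0(\U_m)]$ which is surjective on $H_0$.

On a polydisc, consider the operator which contracts a form of homogeneous weight $j\geq1$ with the Euler vector field and divides it by $j$. Since $|1/j|\leq j$, it defines a bounded map to the forms on any concentric polydisc of strictly smaller radii. By Cartan's formula, it is a homotopy between restriction and evaluation at the centre. Dually, $L_m\to L_{m+1}$ is homotopic to a map which factors through $L_m\to K[\pi_0(\U_m)]$. The lemma follows on passing to the colimit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
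The trivial representation is a module over $\D^{(h^+)}$ and over $\D_H$. Corollary \ref{cor:idem}, and Lemma \ref{lem:poincare} for the groups $\G_{h'}$, therefore give
\begin{equation}\label{eq:trivial}
\D^{(h^+)}\otimes^L_\Lambda K=K,\qquad\D_H\otimes^L_{A_1}K=K,\qquad\D_H\otimes^L_{U(\g)}K=K .
\end{equation}
By Theorem \ref{thm:main}(1) and adjunction, for every $h$ we have
\[
R\iHom_\Lambda(K,C^{R\G^{(h^+)}-an})=R\iHom_\Lambda(\D^{(h^+)}\otimes^L_\Lambda K,C)=R\iHom_\Lambda(K,C).
\]
Lemma \ref{lem:compact} lets us pass to the homotopy colimit over $h\in\N$, which proves (1).

In (2), $C$ is a complex of $\D^{(h^+)}$-modules by Theorem \ref{thm:main}. Extension of scalars and \eqref{eq:trivial} give $R\iHom_\Lambda(K,C)=R\iHom_{\D^{(h^+)}}(K,C)$ and
\[
R\iHom_{A_1}(K,C)=R\iHom_{\D_H}(K,C)=R\iHom_{U(\g)}(K,C).
\]
Taking invariants under $G/H$ is exact, and it turns the first term into $R\iHom_\Lambda(K,C)$.
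\end{proof}

\subsection{Other Stein neighbourhoods}\label{ss:stein}

In \cite[Theorem 1.3]{RR22} the main theorem is phrased for a Stein group neighbourhood of $G$, and it is then proved for the groups $\G^{(h^+)}$. We finish by deducing the general case.

\begin{corollary}
Let $\mathring\G=\bigcup_m\U_m$, where $(\U_m)$ is a strict sequence with $\U_m(\Q_p)=G$, and let $\E=\varinjlim_mC(\U_m,K)^\vee$. Then Theorem \ref{thm:main} holds with $\U_m$, $\mathring\G$ and their distribution algebras in place of $\G^{(h)}$, $\G^{(h^+)}$ and theirs.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{thm:main} uses only Lemma \ref{lem:base} and Corollary \ref{cor:idem}. So it suffices to show that $\E\otimes^L_\Lambda\E=\E$. Two charts of $G$ at $1$ differ by convergent power series, so $\G_h$ is a subgroup of $\U_1$ for $h$ large. We then have a map of algebras $\D_H\to\E$, and \eqref{eq:trivial} and Lemma \ref{lem:poincare} give
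\[
\E\otimes^L_{A_1}K=\E\otimes^L_{\D_H}K=\E\otimes^L_{U(\g)}K=K[\pi_0(\mathring\G)].
\]
The complex $\E\otimes^L_\Lambda K$ is a direct summand of this one, so it sits in degree $0$, where it is the space of $G$-coinvariants of $K[\pi_0(\mathring\G)]$. Every component contains a point of $G$, hence $\E\otimes^L_\Lambda K=K$.

We conclude with the change of variables used in \cite[Proposition 5.10]{RR22}. We have $\E\otimes^L_\Lambda\E=(\E\otimes\E)\otimes^L_\Lambda K$, where the right action of $G$ is induced by $(u,v)g=(ug,g^{-1}v)$ on $\U_m\times\U_m$. The automorphism $(u,v)\mapsto(u,uv)$ turns this action into right translation on the first factor, and turns multiplication into the second projection. Hence $\E\otimes^L_\Lambda\E=(\E\otimes^L_\Lambda K)\otimes^L\E=\E$, through the multiplication map.
\end{proof}

\end{document}
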